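\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{Universal breakdown of the power law decay\\ for randomly coupled differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
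\maketitle

\begin{abstract}
Let $X$ be an $N\times N$ random matrix with independent centered entries and a variance profile. We determine the normalized trace of $f(X)g(X^*)$, with very high probability and optimal error, for polynomials of degree up to $c\sqrt{N\log N}$. For the critically coupled system $\partial_tu=-u+Xu$ this shows that the $t^{-1/2}$ decay of the squared norm persists for all $t\ll\sqrt N$ and breaks down at $t\sim\sqrt N$. There it acquires the deterministic factor $\sinh(x)/x$ with $x=\theta t^2/2N$, where $\theta$ is an explicit constant depending only on the variance profile. The corrected law holds up to times of order $\sqrt{N\log N}$, and this order is optimal.
\end{abstract}

{\bf AMS Subject Classification (2020):} \texttt{60B20}, \texttt{15B52}.

\section{Introduction}

Let $X$ be an $N\times N$ matrix with independent centered entries, let $\lambda>0$, and let $u_t\in\C^N$ solve
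\begin{equation}\label{ode}
\partial_tu_t=-u_t+\lambda Xu_t .
\end{equation}
This is the standard linearized model of a large ecosystem \cite{May} or neural network \cite{SCS}. The structure of the network is encoded in the matrix $S$ of the variances of the entries. When $S$ has spectral radius one, the coupling $\lambda=1$ separates exponential decay from exponential growth.

For Gaussian entries of equal variance, Chalker and Mehlig \cite{CM,MC} found that at the critical coupling $\|u_t\|^2$, averaged over $u_0$, decays like $t^{-1/2}$. Erd\H{o}s, Kr\"uger and Renfrew \cite{EKR} proved this for general distributions and variance profiles. Their main theorem identifies $N^{-1}\tr f(X)g(X^*)$ for analytic $f,g$ up to an error $N^{-\xi}$, and the power law follows for $t\le N^\delta$, where $\xi$ and $\delta$ are small unspecified constants. The sequel \cite{EKR2} also allows correlations between $x_{ij}$ and $x_{ji}$, and has error $N^{-1/2+\eps}$ for $t\le N^{c\eps}$.

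The decay cannot be expected to last forever, since some eigenvalues of $X$ stick out of the unit disk by about $N^{-1/2}$. Alt, Erd\H{o}s and Kr\"uger \cite{AEK} located the spectral radius with precision $N^{-1/2+\eps}$. They pointed out that this opens the way to times $t\le N^{1/2-\eps}$, but did not carry out the analysis. A crossover time of order $\sqrt N$ was observed numerically in \cite{TNV}. For i.i.d.\ entries there are now two-resolvent local laws for the Hermitization of $X$ on mesoscopic scales \cite{CEX}. Their leading term is given by the Dyson equation, so they do not describe the crossover.

The critical scale itself has been studied for Ginibre matrices. In the complex Gaussian case, Seleznova \cite{Sel} gave a closed formula for $\E\tr X^k(X^*)^k$ and showed that it departs from its large $N$ limit at $k\sim\sqrt N$. For that ensemble and in expectation, the factor $\sinh(x)/x$ below is thus contained in \cite{Sel}. Fluctuations of large Ginibre powers are studied by Seleznova and D\"ornemann \cite{SD}.

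In this paper we reach and pass the scale $\sqrt N$ for every matrix covered by \cite{EKR}. At $\lambda=1$ we prove that, with very high probability,
\begin{equation}\label{intro}
\E_{u_0}\|u_t\|^2=\frac{A}{2\sqrt{\pi t}}\;\frac{\sinh(\theta t^2/2N)}{\theta t^2/2N}\,
\Big(1+O\Big(\frac1t+\frac{N^\eps t^{7/4}}{N}\Big)\Big),\qquad 1\le t\le c\sqrt{N\log N}.
\end{equation}
The constants $A$ and $\theta$ are explicit functions of the Perron--Frobenius eigenvectors of $S$. Thus the averaged squared norm falls to a minimum of order $N^{-1/4}$ and then grows again, and it remains deterministic while doing so. The formula is the same for real and complex entries. It follows from a formula for $N^{-1}\tr f(X)g(X^*)$ which, for fixed $f$ and $g$, has error $N^{-1+\eps}$. We also show that the error terms are optimal up to the factor $N^\eps$, and that the time range is optimal up to the value of $c$. We do not determine the best $c$.

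We use neither Hermitization nor the Dyson equation. Instead we expand $\tr X^k(X^*)^l$ as a sum over pairs of walks. The use of moments of order up to $\sqrt N$ goes back to Sinai and Soshnikov \cite{SS}. We take the grouping of walks into diagrams with edge lengths from Feldheim and Sodin \cite{FS}; see \cite{LZ} for Hermitian matrices with a variance profile. For non-Hermitian matrices, walk counting has been used to bound the spectral radius \cite{BY,BCCT,BBK} and to treat words of fixed length \cite{DP}. Here we need a count of directed diagrams that stays summable beyond length $\sqrt N$, without symmetry or exponential tails of the entries. The leading term comes from pairs of walks that differ only in how they continue at self-crossings, as in the semiclassical theory of Sieber and Richter \cite{SR}. We count these pairs with the Harer--Zagier formula \cite{HZ}.

\section{Assumptions and Main Results}\label{sec:main}

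Throughout, $X=(x_{ij})$ has independent real or complex entries of mean zero. Its \emph{variance profile} is $S=(s_{ij})$, where $s_{ij}:=\E|x_{ij}|^2$.

\begin{assumption}\label{ass}
There are positive constants $\kappa$, $\varphi_p$ and an integer $L\ge1$, the \emph{model parameters}, for which the following hold.
\begin{enumerate}
\item[(1)] (Primitivity) $(S^L)_{ij}\ge\kappa/N$ for all $i,j$.
\item[(2)] (Normalization) $S$ has spectral radius $1$.
\item[(3)] (Moments) $\E|x_{ij}|^p\le\varphi_pN^{-p/2}$ for all $i,j$ and all $p\in\mathbb N$.
\end{enumerate}
\end{assumption}

This is Assumption 2.1 of \cite{EKR} without its condition on $S^*S$. Constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on the model parameters and on the fixed exponents $\eps,\delta,D,p$, but on nothing else. In all proofs $N$ is large in terms of these quantities.

We write $\tr_N=N^{-1}\tr$, $\avg v=N^{-1}\sum_iv_i$ and $\one=(1,\dots,1)$, and we multiply vectors entrywise. Let $v_r,v_l$ be positive vectors with $Sv_r=v_r$ and $S^*v_l=v_l$. Set
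\begin{equation}\label{defs}
A:=\frac{\avg{v_l}\avg{v_r}}{\avg{v_lv_r}},\qquad
\theta:=\frac{\avg{v_l^2v_r^2}}{\avg{v_lv_r}^2},\qquad
\Phi(x):=\frac{\sinh x}{x},\qquad
M_k:=\avg{S^k\one}\,\Phi\Big(\frac{\theta k^2}{2N}\Big),
\end{equation}
with $\Phi(0)=1$. By Lemma \ref{lem:S} and the Cauchy--Schwarz inequality, $1\lesssim A\lesssim1$ and $1\le\theta\lesssim1$. If $S$ is doubly stochastic, then $A=\theta=1$. For a power series $f(z)=\sum_kf_kz^k$ we let $\|f\|_q$ be the $\ell^q$ norm of its coefficients. Our main result is the following.

\begin{theorem}\label{thm:poly}
Let $X$ satisfy Assumption \ref{ass} and let $\eps,D>0$. There are $c,C>0$ such that for every integer $1\le n\le c\sqrt{N\log N}$ and all polynomials $f,g$ of degree at most $n$,
\[
\P\bigg(\Big|\tr_Nf(X)g(X^*)-\sum_{k=0}^nf_kg_kM_k\Big|\le\frac{N^\eps n^{3/2}}{N}\,\|f\|_{4/3}\|g\|_{4/3}\bigg)\ge1-\frac C{N^D}.
\]
\end{theorem}

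For example, $\tr_NX^k(X^*)^k=M_k+O(N^{-1/4+2\eps})$ in the whole range of $k$. Below the scale $\sqrt N$ the factor $\Phi$ can be absorbed in the error. This gives the sharp forms of Theorems 2.3 and 2.9 of \cite{EKR}.

\begin{theorem}\label{thm:analytic}
Let $X$ satisfy Assumption \ref{ass}, let $\eps,D>0$ and $N^{-1/2+\eps}\le\mu\le1$. Let $f,g$ be analytic near the disk $\{|z|\le1+\mu\}$, and let $\|\cdot\|_\gamma$ be the $L^2$ norm for the uniform probability measure on its boundary $\gamma$. Then
\[
\P\bigg(\Big|\tr_Nf(X)g(X^*)-\sum_{k\ge0}f_kg_k\avg{S^k\one}\Big|\le\frac{N^\eps}{N\mu^2}\,\|f\|_\gamma\|g\|_\gamma\bigg)\ge1-\frac C{N^D}.
\]
\end{theorem}

The series equals the double contour integral in \cite[Theorem 2.3]{EKR}, as one sees by expanding the kernel $\avg{(\zeta_1\bar\zeta_2-S)^{-1}\one}$ in powers of $S$.

\begin{corollary}\label{cor:res}
Let $X$ satisfy Assumption \ref{ass} and let $\eps,D>0$. With probability at least $1-CN^{-D}$,
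\[
\big|\tr_N(X-\zeta_1)^{-1}(X^*-\bar\zeta_2)^{-1}-\avg{(\zeta_1\bar\zeta_2-S)^{-1}\one}\big|\le\frac{N^\eps}{N\Delta^3},\qquad\Delta:=\min_i|\zeta_i|-1,
\]
for all $\zeta_1,\zeta_2$ with $1+N^{-1/2+\eps}\le|\zeta_i|\le2$.
\end{corollary}

We turn to \eqref{ode}. Since $\ee^{t(\lambda X-1)}=\ee^{(\lambda-1)t}\ee^{\lambda t(X-1)}$, every coupling reduces to $\lambda=1$, which we assume from now on. Let $\E_{u_0}$ be the average over $u_0$ uniform on the Euclidean unit sphere, and put
\begin{equation}\label{Lambda}
\psi_k(t):=\ee^{-t}\frac{t^k}{k!},\qquad\Lambda(t):=\sum_{k\ge0}\psi_k(t)^2\avg{S^k\one}.
\end{equation}

\begin{theorem}\label{thm:ode}
Let $X$ satisfy Assumption \ref{ass} and let $\eps,D>0$. There are $c,C>0$ such that
\[
\P\bigg(\Big|\E_{u_0}\|u_t\|^2-\Lambda(t)\,\Phi\Big(\frac{\theta t^2}{2N}\Big)\Big|\le\frac{N^\eps(1+t)^{5/4}}N\ \text{ for all }0\le t\le c\sqrt{N\log N}\bigg)\ge1-\frac C{N^D}.
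\]
Moreover, $\Lambda(t)=\frac{A}{2\sqrt{\pi t}}\,(1+O(1/t))$ for $t\ge1$.
\end{theorem}

\begin{remark}
This implies \eqref{intro}, in which $N^\eps t^{7/4}/N\lesssim N^{-1/8+2\eps}$. In particular, for fixed $\tau>0$,
\[
N^{1/4}\,\E_{u_0}\|u_{\tau\sqrt N}\|^2-\frac A{2\sqrt{\pi\tau}}\,\Phi\Big(\frac{\theta\tau^2}2\Big)\longrightarrow0\qquad\text{in probability.}
\]
The limiting profile is smallest at $\tau=\sqrt{2x_*/\theta}\approx1.33/\sqrt\theta$, where $x_*\coth x_*=5/4$.
\end{remark}

The time range in Theorem \ref{thm:ode} and the errors in the three theorems are optimal in the following sense.

\begin{proposition}\label{prop:opt}
\begin{enumerate}
\item[(1)] Let $X$ satisfy Assumption \ref{ass} and let $D>0$. There is $C>0$ such that, with probability at least $1-CN^{-D}$,
\[
\E_{u_0}\|u_t\|^2\le N^{-1}\Lambda(t)\,\Phi(\theta t^2/2N)\qquad\text{for all }t\ge C\sqrt{N\log N}.
\]
\item[(2)] Let $\sqrt Nx_{ij}$ be independent fair signs. There is an absolute constant $c>0$ such that for every $\eps>0$, all large $N$, all $t,n\in[\log^2N,\sqrt N]$ with $n$ an integer, and every deterministic $w\in\C$,
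\[
\P\Big(\big|\E_{u_0}\|u_t\|^2-w\big|\ge\frac{ct^{5/4}}N\Big)\ge N^{-\eps},\qquad
\P\Big(\big|\tr_Nf(X)f(X^*)-w\big|\ge\frac{cn^3}N\Big)\ge N^{-\eps},
\]
where $f(z)=1+z+\dots+z^n$.
\end{enumerate}
\end{proposition}

For $g=f$ as in part (2), the errors in Theorem \ref{thm:poly} and in Theorem \ref{thm:analytic} with $\mu=1/n$ are both of order $N^\eps n^3/N$.

We now state the two lemmas on which everything rests. They are proved in Section \ref{sec:diagrams}, and Section \ref{sec:ode} contains the proofs of Theorem \ref{thm:ode} and Proposition \ref{prop:opt}. In both lemmas $X$ has independent centered entries with a variance profile as above, $0<\delta\le10^{-3}$ is fixed, and
\begin{equation}\label{bounded}
|x_{ij}|\le b:=N^{-1/2+\delta},\qquad1\le n\le\sqrt{N\log N}.
\end{equation}
By Lemma \ref{lem:trunc}, the bound on the entries can be arranged by modifying $X$ on an event of probability at most $N^{-D}$, without changing $S$.

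\begin{lemma}\label{lem:mean}
Assume \eqref{bounded}. For $0\le k,l\le n$,
\[
\big|\E\tr X^k(X^*)^l-NM_k1_{k=l}\big|\lesssim N^\delta\,n\,\ee^{Cn^2/N}.
\]
\end{lemma}

\begin{lemma}\label{lem:fluct}
Assume \eqref{bounded}. For polynomials $f,g$ of degree at most $n$ let
\[
T:=\tr f(X)g(X^*),\qquad r(d):=\sum_{k-l=d}|f_k||g_l|\quad(d\in\Z).
\]
Then for every even $p\ge2$,
\[
\E|T-\E T|^p\lesssim N^{2\delta p}\,\ee^{Cn^2/N}\big(n^{3/2}\|r\|_2\big)^p.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Take $\delta=\min\{\eps/6,10^{-3}\}$ and an even $p\ge2D/\eps$. By Lemma \ref{lem:trunc} we may assume \eqref{bounded}. Choose $c\le1$ so small that the factors $\ee^{Cn^2/N}$ in the two lemmas are at most $N^\delta$. Since $r$ is supported in $[-n,n]$, we have $\|r\|_1\le(3n)^{1/2}\|r\|_2$. The lemmas therefore give
\[
\Big(\E\Big|T-N\sum_kf_kg_kM_k\Big|^p\Big)^{1/p}\lesssim N^{2\delta}n\|r\|_1+N^{3\delta}n^{3/2}\|r\|_2\lesssim N^{\eps/2}n^{3/2}\|r\|_2 .
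\]
By Young's inequality $\|r\|_2\le\|f\|_{4/3}\|g\|_{4/3}$, and Markov's inequality finishes the proof.
\end{proof}

To pass from polynomials to power series we use a rough bound on all powers of $X$. It implies that the spectral radius is at most $1+C\sqrt{\log N/N}$, which for sub-Gaussian entries is a case of a theorem of Han \cite{Han}.

\begin{corollary}\label{cor:powers}
Let $X$ satisfy Assumption \ref{ass} and let $D>0$. With probability at least $1-CN^{-D}$,
\begin{equation}\label{powers}
\|X^k\|\le N^C\exp\big(Ck\sqrt{\log N/N}\big)\qquad\text{for all }k\ge0 .
\end{equation}
\end{corollary}

\begin{proof}
We may assume \eqref{bounded} with $n=\lfloor\sqrt{N\log N}\rfloor$. By Lemma \ref{lem:mean}, $\E\|X^k\|^2\le N^C$ for $k\le n$. By Markov's inequality and a union bound, $\|X^k\|\le N^{C'}$ for all $k\le n$ with the required probability. Then $\|X^k\|\le N^{C'(1+k/n)}$ for all $k$ by submultiplicativity.
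\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
We have $\|f\|_\gamma^2=\sum_k|f_k|^2(1+\mu)^{2k}$, and we normalize $\|f\|_\gamma=\|g\|_\gamma=1$. Let $n=\lceil\mu^{-1}\log^2N\rceil\le\sqrt N$. On the event \eqref{powers}, $(|f_k|+|g_k|)\|X^k\|\le2N^C(1+\mu)^{-k/2}$. Hence truncating $f$ and $g$ at degree $n$ changes the trace by less than any power of $N$. The same holds for the deterministic series, because $\avg{S^k\one}\lesssim1$.

By H\"older's inequality the truncations have $\ell^{4/3}$ norm at most $(n+1)^{1/4}$. So Theorem \ref{thm:poly} with $\eps/2$ applies with error $O(N^{\eps/2}n^2/N)$. Finally $\sum_k|f_kg_k|\le1$ and $|M_k-\avg{S^k\one}|\lesssim n^2/N$ for $k\le n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:res}]
For fixed $\zeta_1,\zeta_2$ apply Theorem \ref{thm:analytic}, with $\eps/2$ and $\mu=\Delta/2$, to $f(z)=(z-\zeta_1)^{-1}$ and $g(z)=(z-\bar\zeta_2)^{-1}$. These satisfy $\|f\|_\gamma^2,\|g\|_\gamma^2\le1/\Delta$. On the event \eqref{powers} both terms of the difference have derivatives at most $N^{C'}$ in the given region. A union bound over a grid of polynomial size, with a larger $D$ in Theorem \ref{thm:analytic}, gives the uniform statement.
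\end{proof}

\section{Diagram Expansion}\label{sec:diagrams}

We assume \eqref{bounded} throughout this section, and we fix an integer $p\ge1$.

\subsection{Walks and diagrams}

An \emph{edge} is an ordered pair $e=(i,j)$ of elements of $[N]=\{1,\dots,N\}$, possibly with $i=j$. A \emph{walk} of length $k\ge0$ is a sequence $\pi=(\pi(0),\dots,\pi(k))$ in $[N]$. We write $x_\pi$ and $s_\pi$ for the products of $x_e$ and of $s_e$ over its $k$ steps. A \emph{couple} is an ordered pair of walks with the same first point and the same last point. Thus
\begin{equation}\label{expand}
\tr X^k(X^*)^l=\sum_{(\pi,\pi')}x_\pi\overline{x_{\pi'}},
\end{equation}
where the sum is over couples of lengths $k$ and $l$.

A \emph{system} $\omega$ is a sequence of $p$ couples, with all lengths at most $n$, in which no edge is used exactly once. The \emph{multiplicity} $m_e$ is the total number of uses of $e$. With $e$ running over the distinct edges used, put
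\begin{equation}\label{weight}
h:=\sum_e(m_e-2),\qquad w(\omega):=b^h\prod_es_e,\qquad\text{so that}\qquad\prod_e\E|x_e|^{m_e}\le w(\omega).
\end{equation}

For each couple we add two new vertices, its \emph{source} and its \emph{sink}. We join the source to the first point of the couple, and the last point to the sink, by auxiliary edges, and we extend both walks along them. In the resulting directed graph let $i_v,o_v\ge1$ be the numbers of distinct edges entering and leaving a visited vertex $v\in[N]$. We call $v$ a \emph{node} if $i_v+o_v\ge3$.

Since every edge can be reached from a source, cutting the graph at the nodes splits it into directed paths, possibly closed, which we call \emph{segments}. Every extended walk is a concatenation of whole segments, so all edges of a segment $\sigma$ have the same multiplicity $m_\sigma$. The segment is \emph{light} if $m_\sigma=2$ and \emph{heavy} otherwise. Its \emph{length} $\ell_\sigma$ is the number of its non-auxiliary edges. Note that $h=\sum_\sigma(m_\sigma-2)\ell_\sigma$.

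A system is \emph{proper} if no segment runs from a source to a sink. A proper system has exactly $2p$ segments touching a source or a sink, the initial and final \emph{legs}. A leg is light, is used once by each walk of its couple, and may have length zero. All other segments are \emph{inner}. They run from a node to a node and have positive length.

The \emph{diagram} $\Gamma$ of a proper system consists of the following data, up to renaming nodes and segments:
\begin{itemize}
\item the directed multigraph formed by the segments on the nodes, sources and sinks;
\item the $2p$ walks, in their order, written as words whose letters are segments;
\item the lengths of the heavy segments.
\end{itemize}
By a diagram we always mean one that arises in this way. Let $R\ge1$ be its number of nodes, $K$ its number of segments, and $K_m$ the number of segments of multiplicity $m$. Put
\[
\chi:=K-R-p,\qquad y:=\sum_v\max\{i_v+o_v-4,0\}.
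\]
From now on $v$ runs over the nodes.

\begin{lemma}\label{lem:basic}
Every diagram has the following properties.
\begin{enumerate}
\item[(1)] $1\le\chi\le K\le\min\{3\chi+p,\,3pn\}$.
\item[(2)] $K_2\le2\chi+p-K_3-y/2$.
\item[(3)] If every couple shares an edge with another couple, then $2\chi+h\ge2p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_vi_v=\sum_vo_v=K-p$, we have
\begin{equation}\label{euler}
2\chi=\sum_v(i_v+o_v-2)\ge R .
\end{equation}
So $\chi\ge1$ and $K=\chi+R+p\le3\chi+p$. A system uses at most $pn$ distinct edges, so $K\le pn+2p$. This proves (1).

Let $R_3$ be the number of nodes with $i_v+o_v=3$. By \eqref{euler}, $2\chi-2R=y-R_3$, and hence $K=2\chi+p+(R_3-y)/2$. At such a node one segment splits into two, or two merge into one, and that single segment has multiplicity at least $4$. As a segment has two ends, $R_3/2\le K-K_2-K_3$. This proves (2).

For (3), let $d_v$ be the total number of visits to $v$, and $a_v$ the number of legs attached to $v$. We have $d_v\ge2\max\{i_v,o_v\}\ge4$. A couple with one leg at $v$ visits $v$ at least twice. A couple with both legs at $v$ visits it at least three times, because by hypothesis one of its walks uses an inner segment. So the integer $d_v$ is at least $\max\{4,3a_v/2\}$, which forces $d_v\ge a_v+2$. On the other hand, $d_v$ is the sum of the multiplicities of the segments leaving $v$. Therefore
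\[
2p=\sum_va_v\le\sum_v(d_v-2)\le2(K-p)+h-2R=2\chi+h.\qedhere
\]
\end{proof}

We measure the contribution of a diagram by
\[
\Theta(\Gamma):=\Big(\frac{n^2}{N\chi^2}\Big)^\chi b^h .
\]

\begin{lemma}\label{lem:weight}
Let $\Gamma$ be a diagram.
\begin{enumerate}
\item[(1)] The sum of $w(\omega)$ over the systems with diagram $\Gamma$ and prescribed lengths of all light segments is at most $W(\Gamma):=C^\chi N^{p-\chi}b^h$.
\item[(2)] Fix a set of at most $2\chi+a$ light segments, where $|a|\le2p$, and let $\mathcal N$ be the number of possible values of their vector of lengths. Then $\mathcal N\,W(\Gamma)\le C^\chi N^pn^a\,\Theta(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) a system is determined by the positions of its vertices in $[N]$. We sum over these without requiring them to be distinct. By Lemma \ref{lem:S}, summing over the interior of an inner segment gives an entry of $S^{\ell_\sigma}$, which is at most $C/N$. A leg gives a row or column sum of $S^{\ell_\sigma}$, which is at most $C$. The nodes give $N^R$. The total is at most $C^KN^{R-K+2p}b^h$, and $R-K+2p=p-\chi$.

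In (2) let the set have $j\le3pn$ elements. The lengths add up to at most $pn$, and $4pn/\chi\ge1$. Using $\chi^j/j!\le\ee^\chi$ we get
\[
\mathcal N\le\binom{pn+j}j\le\frac{(4pn)^j}{j!}\le\ee^\chi\Big(\frac{4pn}\chi\Big)^{2\chi+a}\le C^\chi n^a\Big(\frac n\chi\Big)^{2\chi}.\qedhere
\]
\end{proof}

\subsection{Counting diagrams}

The next lemma gives two bounds. The first is efficient when $h$ is small. The second controls edges of very high multiplicity, and it is what lets us avoid any assumption of exponential tails.

\begin{lemma}\label{lem:count}
The number of diagrams with given $\chi$ and $h$ is at most
\[
C^{\chi+h}\,\chi^{\chi+\min\{h,\;6\chi+h/2\}}.
\]
\end{lemma}

\begin{proof}
Fix $R\le2\chi$, and with it $K$. The walks cover all segments, so a diagram has no nontrivial automorphism. It therefore has exactly $R!\,K!$ different numberings of its nodes and segments. We count numbered diagrams.

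There are at most $4^K$ choices of the degrees $(i_v,o_v)_v$. Given these, the tails and heads of the segments can be assigned in at most
\begin{equation}\label{graphs}
\frac{K!}{\prod_vo_v!}\cdot\frac{K!}{\prod_vi_v!}
\end{equation}
ways. Since $\sum_\sigma(m_\sigma-2)\le h$, there are at most $2^{K+h}$ choices of multiplicities. The heavy lengths are positive with sum at most $h$, so there are at most $2^h$ choices for them. It remains to count the words $\mathcal W$ obtained by concatenating the $2p$ walks. Such a word determines the walks, and has $\sum_\sigma m_\sigma\le2K+h$ letters.

\emph{First encoding.} Mark all occurrences of each letter except the first two. There are at most $2^{2K+h}K^h$ choices for the marked positions and the letters in them. For each node $v$, list in order the unmarked occurrences of letters with tail $v$. There are at most $(2o_v)!$ such lists. These data determine $\mathcal W$ from left to right. Indeed, if an unmarked position follows a letter whose head is a node $v$, it holds the next entry in the list of $v$. Any other unmarked position holds the initial leg of the next walk. Reading from right to left gives the same bound with $i_v$ in place of $o_v$. Take the geometric mean of the two bounds and use $(2m)!\le4^m(m!)^2$. The number of words is then at most
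\begin{equation}\label{word1}
C^{K+h}K^h\prod_vi_v!\,o_v! .
\end{equation}

\emph{Second encoding.} Call a heavy segment \emph{short} if it has length one. An edge is determined by its endpoints, so there is at most one short segment with a given tail and head. Let $h_1$ and $h_2$ be the sums of $m_\sigma-2$ over the short and the other segments, so that $h_1+2h_2\le h$. Erase the short letters in all even positions of $\mathcal W$, or those in all odd positions, whichever are more numerous. At least $h_1/2$ letters are erased. An erased letter is not a leg, so it has two neighbors in its own walk. They have not been erased, and they determine it. At most $2K+h_1/2+h_2\le2K+h/2$ letters remain. So the number of words is at most
\begin{equation}\label{word2}
2^{2K+h}K^{2K+h/2}.
\end{equation}

Multiply \eqref{graphs} by the smaller of \eqref{word1} and \eqref{word2}, and divide by $R!\,K!$. The number of diagrams with the given $R$ is at most
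\[
C^{K+h}\,\frac{K!}{R!}\,K^{\min\{h,\;2K+h/2\}}.
\]
The claim follows from $K!/R!\le K^{\chi+p}$ and $K\le3\chi+p$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $B\ge1$ be a constant, $0\le j\le2p$ an integer and $0\le x\le p$ a real number. Then
\[
\sum_{\Gamma:\ h\ge j,\ \chi\ge x}B^\chi\,\Theta(\Gamma)\lesssim b^j\Big(\frac{n^2}N\Big)^x\ee^{Cn^2/N},
\]
where the constants may also depend on $B$.
\end{lemma}

\begin{proof}
Put $z=n^2/N\le\log N$. By Lemma \ref{lem:count} the sum is at most
\[
\sum_{\max\{1,x\}\le\chi\le3pn}\Big(\frac{Cz}\chi\Big)^\chi\sum_{h\ge j}(Cb)^h\chi^{\min\{h,\;6\chi+h/2\}}.
\]
If $\chi\le N^{1/4}$, then $Cb\chi\le1/2$ and the inner sum is at most $2(Cb\chi)^j$. These terms contribute at most $b^j\sum_{\chi\ge x}(C'z)^\chi/\chi!\lesssim b^jz^x\ee^{C'z}$, as one sees by treating $z\le1$ and $z>1$ separately.

If $N^{1/4}<\chi\le3pn$, then
\[
Cz/\chi\le N^{-1/5},\qquad Cb\chi\le N^{2\delta},\qquad Cb\sqrt\chi\le N^{-1/5},\qquad\chi^6\le N^4.
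\]
A term of the inner sum with $h\le40\chi$ is at most $(Cb\chi)^h\le N^{80\delta\chi}\le N^{\chi/10}$. A term with $h>40\chi$ is at most $\chi^{6\chi}(Cb\sqrt\chi)^h\le N^{4\chi-h/5}\le N^{-h/10}$. So these $\chi$ contribute at most $\sum_{\chi>N^{1/4}}(40\chi+2)N^{-\chi/10}\le N^{-2p}\le b^jz^x$.
\end{proof}

\subsection{Bound on the fluctuation}

\begin{proof}[Proof of Lemma \ref{lem:fluct}]
Insert \eqref{expand} into $\E|T-\E T|^p$. We obtain a sum over sequences of $p$ couples $(\pi_j,\pi_j')$, of lengths $(k_j,l_j)$. Each term has modulus
\[
\prod_{j=1}^p|f_{k_j}g_{l_j}|\cdot\Big|\E\prod_{j=1}^p(Y_j-\E Y_j)\Big|,
\]
where $Y_j$ is $x_{\pi_j}\overline{x_{\pi'_j}}$ or its conjugate. As usual for centered moments (see e.g.\ \cite{AZ}), independence makes the expectation vanish if some edge is used exactly once, or if some couple shares no edge with the others. In the remaining terms the couples form a proper system $\omega$ to which Lemma \ref{lem:basic}(3) applies. By expanding the product, H\"older's inequality and \eqref{weight}, the expectation has modulus at most $2^pw(\omega)$. Lemma \ref{lem:weight}(1) now gives
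\begin{equation}\label{pmoment}
\E|T-\E T|^p\le2^p\sum_\Gamma W(\Gamma)\sum_\ell\prod_{j=1}^p|f_{k_j}g_{l_j}|.
\end{equation}
Here $\Gamma$ runs over the diagrams of these systems and $\ell$ over the possible lengths of the light segments.

Fix $\Gamma$. Form a multigraph whose vertices are the $2p$ walks, in which each light segment joins the two walks that use it (a loop, if one walk uses it twice). The initial legs form a perfect matching. Extend it to a spanning forest with one tree in each component. Each tree consists of whole couples. Let there be $\nu$ trees, of which $\nu_1$ consist of a single couple. The forest has $2p-\nu$ segments. We fix the lengths of all other light segments and sum over the lengths in the forest.

Consider a tree with $q$ couples. The length of each of its walks is a constant plus the sum of the lengths of the tree segments at that walk. By removing leaves one at a time, we see that the lengths of the walks determine those of the tree segments. Moreover, in a proper two-coloring of the tree, the total lengths of the walks of the two colors differ by a constant. The two walks of a couple have opposite colors, so $\sum_j\pm(k_j-l_j)$ is constant, with $j$ running over the couples of the tree and with fixed signs. The sum over the lengths in this tree is therefore at most
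\[
\sup_{d\in\Z}\ \sum_{\pm d_1\pm\dots\pm d_q=d}r(d_1)\cdots r(d_q)\le
\begin{cases}
\|r\|_2^2\,\|r\|_1^{q-2}\le(3n)^{q/2-1}\|r\|_2^q,&q\ge2,\\
\|r\|_2,&q=1.
\end{cases}
\]
The product over all trees is at most
\begin{equation}\label{forest}
Cn^{p/2-\nu+\nu_1/2}\|r\|_2^p .
\end{equation}

A couple that forms a tree by itself shares no light segment with the others, so it uses a heavy one. Since $m\le2(m-2)$ for $m\ge4$,
\[
\nu_1\le\sum_{\sigma\text{ heavy}}m_\sigma\le2h+K_3 .
\]
Put $h'=\min\{h,2p\}$ and $K_3'=\min\{K_3,p\}$. As $\nu_1\le p$, it follows that $\nu_1/2\le h'+K_3'$. By Lemma \ref{lem:basic}(2), the number of light segments outside the forest is $K_2-2p+\nu\le2\chi+a$, where $a=\nu-p-K_3'$. Multiplying \eqref{forest} by the bound of Lemma \ref{lem:weight}(2), we find that $\Gamma$ contributes to \eqref{pmoment} at most
\[
C^\chi N^pn^{-p/2+h'}\,\Theta(\Gamma)\,\|r\|_2^p .
\]
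By Lemma \ref{lem:basic}(3), $\chi\ge p-h'/2$. We apply Lemma \ref{lem:sum} for each value $j$ of $h'$ and obtain
\[
\E|T-\E T|^p\lesssim\ee^{Cn^2/N}\|r\|_2^p\sum_{j=0}^{2p}N^pn^{-p/2+j}b^j\Big(\frac{n^2}N\Big)^{p-j/2}
=\ee^{Cn^2/N}\|r\|_2^p\,n^{3p/2}\sum_{j=0}^{2p}N^{\delta j}.\qedhere
\]
\end{proof}

\subsection{Computation of the expectation}

We use one special case of the Harer--Zagier formula \cite{HZ}, the number of gluings of a $2q$-gon into an oriented surface with a single vertex. For $q\ge1$, the number $H_q$ of fixed-point-free involutions $\tau$ of $\Z/2q\Z$ for which $a\mapsto\tau(a+1)$ is a single cycle is
\begin{equation}\label{HZ}
H_q=\frac{(2q)!}{2^q\,(q+1)!}\quad\text{for even }q,\qquad H_q=0\quad\text{for odd }q.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Here $p=1$, and only systems contribute to the expectation of \eqref{expand}. We write $\mathcal E:=n\,\ee^{Cn^2/N}$, where $C$ may grow from line to line. Call a walk \emph{generic} if it uses no edge twice and visits no vertex three times. Call a couple $(\pi,\pi')$ \emph{regular} if $\pi$ is generic and $\pi'$ uses exactly the edges of $\pi$, once each. For a regular couple $k=l$ and $\E x_\pi\overline{x_{\pi'}}=s_\pi$.

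\medskip
\emph{Step 1: irregular couples.} A system that is not proper consists of two copies of a self-avoiding walk, so it is regular. Every irregular system therefore has a diagram, which is of one of three types. In each case, since $k$ is given, the length of the initial leg is determined by the other lengths.
\begin{enumerate}
\item[(a)] $h\ge1$. Then $K_2-1\le2\chi$ light lengths remain to be chosen.
\item[(b)] $h=0$ and some segment is used twice by the same walk. The initial leg does not contribute to $k-l$, so the length of this segment is determined by $k-l$ and the remaining $K_2-2\le2\chi-1$ lengths.
\item[(c)] Every segment is used once by each walk, and $\pi$ visits some vertex $v$ at least three times. Then $i_v,o_v\ge3$, so $y\ge2$, and $K_2-1\le2\chi-1$ lengths remain.
\end{enumerate}
The inequalities come from Lemma \ref{lem:basic}(2). By Lemma \ref{lem:weight}, and Lemma \ref{lem:sum} with $x=1$, the total weight of the irregular systems is
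\[
\lesssim N\Big(b+\frac1n\Big)\frac{n^2}N\,\ee^{Cn^2/N}\lesssim N^\delta\mathcal E .
\]
This proves the lemma for $k\ne l$. From now on $k=l$.

\medskip
\emph{Step 2: switching at double points.} Let $\pi$ be generic. The pairs of distinct times $\{t,t'\}$ with $\pi(t)=\pi(t')$ are disjoint; let $\mathcal D(\pi)$ be the set of them. Let $e_0,\dots,e_{k+1}$ be the edges of the extended walk, so that at time $t$ it passes from $e_t$ to $e_{t+1}$. A walk $\pi'$ forming a regular couple with $\pi$ is determined by the successor it assigns to each edge. There is a choice only at the pairs $\{t,t'\}\in\mathcal D(\pi)$. There $\pi'$ either agrees with $\pi$ or \emph{switches}, passing from $e_t$ to $e_{t'+1}$ and from $e_{t'}$ to $e_{t+1}$.

Suppose we switch exactly at a set $U\subset\mathcal D(\pi)$ of $q$ pairs. Let $t_1<\dots<t_{2q}$ be their times, with $t_a$ paired to $t_{\tau(a)}$. These times cut the extended walk into pieces numbered $0,\dots,2q$. After switching, piece $a$ is followed by piece $\tau(a+1)$. Starting from piece $0$ we traverse all pieces before stopping at piece $2q$ if and only if $a\mapsto\tau(a+1)$ is a single cycle modulo $2q$. In that case, and when $U$ is empty, we call $U$ \emph{admissible}. This property does not depend on $\pi$. Hence the regular couples contribute
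\begin{equation}\label{regular}
\sum_{U\text{ admissible}}\ \ \sum_{\pi\text{ generic},\ U\subset\mathcal D(\pi)}s_\pi ,
\end{equation}
where $U$ runs over sets of disjoint pairs in $\{0,\dots,k\}$.

\medskip
\emph{Step 3: removing genericity.} For any set $F$ of pairs of times, let $Z(F)$ be the sum of $s_\pi$ over all walks of length $k$ with $\pi(t)=\pi(t')$ for every $\{t,t'\}\in F$. View $F$ as a graph on the $m$ times it involves, and define its rank $\rho(F)$ so that it has $m-\rho(F)$ components. Then
\begin{equation}\label{Zbound}
Z(F)\le C^{|F|+1}N^{1-\rho(F)}.
\end{equation}
Indeed, the values of $\pi$ at these times can be chosen in $N^{m-\rho(F)}$ ways. By Lemma \ref{lem:S}, each of the $m-1$ gaps between them gives a factor at most $C/N$, and each of the two ends at most $C$. For empty $F$ we have $Z(F)=N\avg{S^k\one}\lesssim N$.

A walk that is not generic satisfies the equalities of a \emph{defect}. By this we mean a set $F=\{\{t,t'\},\{t+1,t'+1\}\}$ with $t<t'$, or $F=\{\{t,t'\},\{t',t''\}\}$ with $t<t'<t''$. There are $O(n^3)$ defects. Each has rank $2$ and involves at most four times.

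Fix a defect $F$. Suppose that $U$ has $j_1\le4$ pairs containing exactly one of its times, and $j_2$ pairs containing none. There are $O((n+1)^{j_1+2j_2}/j_2!)$ such $U$, and they have at most two further pairs. Each of the $j_1+j_2$ pairs contains a time that lies in no other pair of $F\cup U$, so $\rho(F\cup U)\ge2+j_1+j_2$. By \eqref{Zbound},
\[
\sum_F\sum_UZ(F\cup U)\lesssim\frac{n^3}N\sum_{j_1\le4}\Big(\frac nN\Big)^{j_1}\sum_{j_2\ge0}\frac1{j_2!}\Big(\frac{Cn^2}N\Big)^{j_2}\lesssim\mathcal E .
\]
Thus \eqref{regular} equals $\sum_{U\text{ admissible}}Z(U)+O(\mathcal E)$.

\medskip
\emph{Step 4: evaluation.} Let $U$ have $q\ge1$ pairs, and put $\ell_a=t_{a+1}-t_a$ with $t_0=0$ and $t_{2q+1}=k$. Then
\[
Z(U)=\sum_{\substack{i_1,\dots,i_{2q}\\ i_a=i_{\tau(a)}}}(\one^{\mathsf T}S^{\ell_0})_{i_1}\prod_{a=1}^{2q-1}(S^{\ell_a})_{i_ai_{a+1}}\,(S^{\ell_{2q}}\one)_{i_{2q}} .
\]
We replace the powers of $S$, one at a time, by the rank one matrix $\Pi$ of Lemma \ref{lem:S}. The error is at most $C^qN^{1-q}\sum_{a=0}^{2q}\ee^{-c\ell_a}$, and the result is
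\[
\frac{N^2\avg{v_l}\avg{v_r}\,\big(N\avg{v_l^2v_r^2}\big)^q}{\big(N\avg{v_lv_r}\big)^{2q+1}}=NA\Big(\frac\theta N\Big)^q .
\]
Prescribing one gap $\ell_a$ determines one of the times from the others, and there are $(2q-1)!!$ involutions $\tau$. So the errors add up to
\[
\lesssim\sum_{q\ge1}C^qN^{1-q}(2q-1)!!\binom{k+1}{2q-1}\lesssim n\sum_{q\ge1}\frac{(C'n^2/N)^{q-1}}{(q-1)!}\lesssim\mathcal E .
\]

There are $\binom{k+1}{2q}H_q$ admissible sets with $q$ pairs, and
\[
(2q)!\binom{k+1}{2q}=k^{2q}+O\big(q^2(k+1)^{2q-1}\big)\qquad\text{for all }q\ge1 .
\]
The last error again sums to $O(\mathcal E)$. Using \eqref{HZ} we conclude that
\begin{align*}
\sum_{U\text{ admissible}}Z(U)&=N\avg{S^k\one}+NA\sum_{q\ge2\text{ even}}\frac1{(q+1)!}\Big(\frac{\theta k^2}{2N}\Big)^q+O(\mathcal E)\\
&=N\avg{S^k\one}+NA\Big(\Phi\Big(\frac{\theta k^2}{2N}\Big)-1\Big)+O(\mathcal E).
\end{align*}
Finally $|A-\avg{S^k\one}|\lesssim\ee^{-ck}$ and $N(\Phi(\theta k^2/2N)-1)\lesssim k^2\ee^{Cn^2/N}$. So we may replace $A$ by $\avg{S^k\one}$, which gives $NM_k+O(\mathcal E)$.
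\end{proof}

\section{Proof of Theorem \ref{thm:ode} and Proposition \ref{prop:opt}}\label{sec:ode}

Averaging over the initial condition gives
\[
\E_{u_0}\|u_t\|^2=\tr_N\ee^{t(X-1)}\ee^{t(X^*-1)},\qquad\ee^{t(X-1)}=\sum_{k\ge0}\psi_k(t)X^k .
\]
For a given $t$ we truncate the series:
\begin{equation}\label{trunc}
n:=\lceil10t+\log^2N\rceil,\qquad f(z):=\sum_{k\le n}\psi_k(t)z^k .
\end{equation}
The Poisson weights sum to one and satisfy $\max_k\psi_k(t)\lesssim(1+t)^{-1/2}$. Hence
\begin{equation}\label{fnorm}
\|f\|_{4/3}^2\lesssim(1+t)^{-1/4}.
\end{equation}
On the event \eqref{powers} we have, for all $t\ge0$,
\begin{equation}\label{semigroup}
\sum_{k\ge0}\psi_k(t)\|X^k\|\le N^C\ee^{Ct\sqrt{\log N/N}},\qquad
\sum_{k>n}\psi_k(t)\|X^k\|\le N^C\sum_{k>n}\Big(\frac{2\ee t}k\Big)^k\lesssim N^C\Big(\frac\ee5\Big)^{n}.
\end{equation}
It follows that on this event
\begin{equation}\label{approx}
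\big|\E_{u_0}\|u_t\|^2-\tr_Nf(X)f(X^*)\big|\le N^{-2}\qquad\text{for }t\le\sqrt{N\log N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
Fix $t\le c\sqrt{N\log N}$ and $D'>0$. If $c$ is small enough, Theorem \ref{thm:poly} with $\eps/4$ and \eqref{fnorm} give, with probability at least $1-CN^{-D'}$,
\[
\tr_Nf(X)f(X^*)=\sum_{k\le n}\psi_k(t)^2M_k+O\big(N^{-1+\eps/2}(1+t)^{5/4}\big).
\]
Since $0\le\Phi'(x)\le\ee^x$, for small $c$ and $k\le n$ we have
\[
\Big|\Phi\Big(\frac{\theta k^2}{2N}\Big)-\Phi\Big(\frac{\theta t^2}{2N}\Big)\Big|\lesssim N^{\eps/4}\,\frac nN\,|k-t| .
\]
Also $\sum_k\psi_k(t)^2|k-t|\le\sqrt t\,\max_k\psi_k(t)\lesssim1$, and the terms $k>n$ of $\Lambda(t)$ are negligible as in \eqref{semigroup}. Therefore
\[
\sum_{k\le n}\psi_k(t)^2M_k=\Lambda(t)\,\Phi\Big(\frac{\theta t^2}{2N}\Big)+O\big(N^{-1+\eps/2}(1+t)\big).
\]
Together with \eqref{approx}, this proves the estimate for fixed $t$, with room to spare.

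On the event \eqref{powers}, the first bound in \eqref{semigroup} shows that $\E_{u_0}\|u_t\|^2$ is $N^{C_1}$-Lipschitz on $[0,\sqrt{N\log N}]$, where $C_1$ depends on $D$ but not on $D'$. The same holds for $\Lambda(t)\Phi(\theta t^2/2N)$. A union bound over a grid of spacing $N^{-C_1-2}$, with $D'=D+C_1+3$, gives the estimate for all $t$ at once.

Finally, Lemma \ref{lem:S} and $\sum_k\psi_k(t)\ee^{-ck}=\exp(-t(1-\ee^{-c}))$ show that $\Lambda(t)=A\ee^{-2t}I_0(2t)+O(\ee^{-c't})$, where $I_0$ is the modified Bessel function. The last claim follows from $\ee^{-2t}I_0(2t)=(4\pi t)^{-1/2}(1+O(1/t))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
(1) Write $t=\tau\sqrt{N\log N}$ with $\tau\ge1$. By \eqref{semigroup}, $\E_{u_0}\|u_t\|^2\le N^{C\tau}$ on the event \eqref{powers}. Since $\theta\ge1$ and $\Phi(x)\gtrsim\ee^{x/2}$, we have $\Lambda(t)\Phi(\theta t^2/2N)\gtrsim t^{-1/2}N^{\tau^2/4}$. The claim follows once $\tau$ exceeds a large constant.

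(2) Let $f$ be any polynomial with nonnegative coefficients and $T=\tr f(X)f(X^*)$. Two monomials in independent signs have nonnegative covariance. So we may bound $\var T$ from below by keeping only some pairs of couples in the expansion \eqref{expand}.

Let $100\le m\le\sqrt N$ and $I=\Z\cap[0.9m,m]$. Take $k,l,k',l'\in I$ with $k-l=k'-l'=d$, and choose integers $a,a'\in[1,m/4]$ and $j\in[m/5,m/2]$. Consider walks $\alpha,\beta$ of lengths $j,j-d$ from a vertex $v$ to a vertex $v'$, walks $P,P'$ of lengths $a,a'$ ending at $v$, and walks $Q,Q'$ of lengths $k-a-j$, $k'-a'-j$ starting at $v'$. We require all vertices to be otherwise distinct. The union has $V\le2m$ edges and equally many vertices, which can be placed in $N(N-1)\cdots(N-V+1)\gtrsim N^V$ ways. The monomials of the couples $(P\alpha Q,P\beta Q)$ and $(P'\alpha Q',P'\beta Q')$ have covariance $N^{-V}$, and different choices give different pairs of couples. Hence
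\[
\var T\gtrsim m^3\sum_d\Big(\sum_{k,l\in I,\ k-l=d}f_kf_l\Big)^2 ,
\]
with an absolute constant. For $f=1+\dots+z^n$ and $m=n$ this gives $\var T\gtrsim n^6$. For $f$ as in \eqref{trunc} and $m=t$ it gives $\var T\gtrsim t^{5/2}$, because $\psi_k(t)\gtrsim t^{-1/2}$ for $t-\sqrt t\le k\le t$.

In both cases $f$ has degree $O(m)$, so Lemma \ref{lem:fluct} and $\|r\|_2\le\|f\|_{4/3}^2$ yield $\E|T-\E T|^4\lesssim N^{8\delta}(\var T)^2$. Consequently $\E|T-Nw|^4\lesssim N^{8\delta}(\E|T-Nw|^2)^2$ for every $w$. By the Paley--Zygmund inequality,
\[
\P\big(|T-Nw|^2\ge\tfrac12\var T\big)\gtrsim N^{-8\delta}.
\]
Taking $\delta$ small proves both claims, the first with the help of \eqref{approx}.
\end{proof}

\appendix
\section{Powers of the Variance Profile}

\begin{lemma}\label{lem:S}
Under Assumption \ref{ass}, the entries of $v_r/\avg{v_r}$ and $v_l/\avg{v_l}$ lie in $[\kappa,\varphi_2]$. With $\Pi_{ij}:=(v_r)_i(v_l)_j/(N\avg{v_lv_r})$ we have
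\[
|(S^\ell-\Pi)_{ij}|\lesssim N^{-1}\ee^{-c\ell},\qquad\ell\ge1 .
\]
In particular $(S^\ell)_{ij}\lesssim1/N$ for $\ell\ge1$. For $\ell\ge0$, the row and column sums of $S^\ell$ are $O(1)$ and differ from those of $\Pi$ by $O(\ee^{-c\ell})$, and $\avg{S^\ell\one}=A+O(\ee^{-c\ell})$.
\end{lemma}

\begin{proof}
The upper bound on $v_r$ follows from $v_r=Sv_r$ and $s_{ij}\le\varphi_2/N$, and the lower bound from $v_r=S^Lv_r$. The same argument applies to $v_l$. The matrix $P_{ij}=s_{ij}(v_r)_j/(v_r)_i$ is stochastic, with invariant distribution $\nu_j=(v_lv_r)_j/(N\avg{v_lv_r})$. It satisfies $P_{ij}\lesssim1/N$ and $(P^L)_{ij}\ge\kappa^2/(\varphi_2N)$. By Doeblin's argument, $P^L$ contracts the $\ell^1$ distance between probability vectors by the factor $1-\kappa^2/\varphi_2$. Hence
\[
|(P^\ell)_{ij}-\nu_j|\le\sum_m|(P^{\ell-1})_{im}-\nu_m|\,P_{mj}\lesssim N^{-1}\ee^{-c\ell}.
\]
It remains to multiply by $(v_r)_i/(v_r)_j$.
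\end{proof}

\section{Truncation Lemma}

\begin{lemma}\label{lem:trunc}
Let $X$ satisfy Assumption \ref{ass} and let $\delta,D>0$. For large $N$ there is, on an enlarged probability space, a matrix $\widetilde X$ with independent centered entries and the same variance profile such that $|\widetilde x_{ij}|\le b=N^{-1/2+\delta}$ and $\P(\widetilde X\ne X)\le N^{-D}$.
\end{lemma}

\begin{proof}
We treat each entry $x$ independently. Let $\eta=N^{-D-3}$. The moment bounds give $\P(|x|>b)\le\eta$ and $\E|x|^21_{|x|>b}\le\eta/N$. Let $\Omega$ be the union of $\{|x|>b\}$ and an independent event of probability $\eta$. Then $\eta\le\P(\Omega)\le2\eta$ and $\E[\,|x|^2\mid\Omega\,]\le(1+\varphi_2)/N$.

Let $a$ and $\sigma^2$ be the mean and variance of $x$ conditioned on $\Omega$. Set $\widetilde x=x$ outside $\Omega$, and $\widetilde x=a\pm\sigma$ on $\Omega$ with an independent fair sign. This preserves $\E x$ and $\E|x|^2$. Moreover $|a|+\sigma\le2\sqrt{(1+\varphi_2)/N}\le b$, and $\P(\widetilde X\ne X)\le2N^2\eta\le N^{-D}$.
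\end{proof}

\end{document}
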